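# Moduli of sheaves on primitive multiple curves: components, stability and cohomology

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $Y$ be a primitive multiple curve of arbitrary multiplicity whose reduced curve has genus $g\ge1$. We determine the irreducible components of the stack of pure sheaves on $Y$, in every rank and degree. We give a necessary and sufficient numerical condition for the existence of semistable sheaves of each type, and of stable sheaves when $g\ge 2$. These results were known for double curves. When the normal bundle has degree at least $2g-2$, we also show that the compactified Jacobian of $Y$ in coprime degree has the integral cohomology ring of a moduli space of Higgs bundles.

## 1. Introduction

We work over $\mathbb C$. A *primitive multiple curve* of multiplicity $n\ge2$ is a projective curve $Y$ whose reduction $C$ is smooth and connected, and which is locally isomorphic to $C\times\operatorname{Spec}\mathbb C[t]/(t^n)$. Let $g$ be the genus of $C$ and $I$ its ideal. Put
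$$L=I/I^2,\qquad \delta=-\deg L .$$
A divisor $nC$ on a smooth surface is an example, with $\delta=C^2$. The *trivial* curve $Y_0$ is $n$ times the zero section of $L^{-1}$. Pure sheaves on $Y_0$ are Higgs bundles $\theta:E\to E\otimes L^{-1}$ with $\theta^n=0$.

For $\delta>0$, Drézet [Dr4] constructs moduli spaces of vector bundles on $Y$ as towers of affine bundles. These are open subsets of Simpson's projective moduli spaces of semistable sheaves, which usually have many other components. The basic problems are to find all the components, to decide which types of sheaves can be stable, and to compare the moduli spaces with those of Higgs bundles. They go back to Donagi–Ein–Lazarsfeld [DEL] and Drézet [Dr1, Dr2].

### 1.1. Types

The *rank* of a coherent sheaf $F$ on $Y$ is the length of its generic stalk. Its *degree* is $\chi(F)-(1-g)\operatorname{rk}F$, and its *class* is $[F]=(\operatorname{rk}F,\deg F)$. It is *pure* if it has no nonzero subsheaf of rank $0$. Stability refers to the slope $\deg/\operatorname{rk}$. We write $\mathfrak M(Y;R,D)$ for the stack of pure sheaves of class $(R,D)$, and $M(Y;R,D)$ for the projective moduli space of semistable ones [Si1].

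Let $F^{(k)}\subset F$ be the subsheaf killed by $I^k$, and put $K_k=F^{(k)}/F^{(k-1)}$. Multiplication gives injections $K_{k+1}\otimes L\to K_k$ of sheaves on $C$. Call their cokernels $A_k$. The *type* of $F$ is
$$\alpha=(\alpha_1,\dots,\alpha_n),\qquad \alpha_k=(r_k,d_k)=[A_k].$$
It carries the same information as Drézet's complete type. The number $r_k$ counts the Jordan blocks of size $k$ at the generic point.

Call $\alpha$ *admissible* if all $r_k\ge0$, if $d_k\ge0$ whenever $r_k=0$, and if the last nonzero $\alpha_k$ has $r_k>0$. Put
$$\nu_i=r_i+\dots+r_n=\operatorname{rk}K_i,\qquad \Delta(\alpha)=(g-1)\sum_i\nu_i^2+\delta\sum_{i<j}\nu_i\nu_j .$$

Let $P=\{(p,q)\in\mathbb Z^2: p\ge1,\ q\ge0,\ p+q\le n\}$, ordered by
$$(p',q')\le(p,q)\iff p'\le p\text{ and }q'\ge q .$$
For a lower set $\Lambda\subset P$ put
$$r_\alpha(\Lambda)=\sum_{(p,q)\in\Lambda}r_{p+q},\qquad d_\alpha(\Lambda)=\sum_{(p,q)\in\Lambda}(d_{p+q}-q\delta\, r_{p+q}).$$
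A sheaf of type $\alpha$ has class $(r_\alpha(P),d_\alpha(P))$. We fix this class to be $(R,D)$, with $R>0$.

### 1.2. Results

The pure sheaves of type $\alpha$ form a locally closed substack $\mathfrak M_\alpha$. It is nonempty exactly when $\alpha$ is admissible, and it is then smooth and irreducible of dimension $\Delta(\alpha)$ (Proposition 2.3).

**Theorem A (components).**

1. *If $\delta\le2g-2$, the irreducible components of $\mathfrak M(Y;R,D)$ are the closures of the $\mathfrak M_\alpha$, for all admissible $\alpha$.*
2. *If $\delta>2g-2$ and $\delta\ge0$, they are the closures of the $\mathfrak M_\alpha$ with $\alpha$ admissible and $r_1+\dots+r_{n-1}\le1$. They all have the same dimension.*

The only case omitted is $(g,\delta)=(0,-1)$.

**Theorem B (existence).** *Let $\alpha$ be admissible.*

1. *If $g\ge1$, there is a semistable sheaf of type $\alpha$ on $Y$ if and only if*
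$$d_\alpha(\Lambda)\le \frac DR\, r_\alpha(\Lambda)\quad\text{for every lower set }\Lambda\subset P. \tag{$*$}$$
2. *If $g\ge2$, there is a stable sheaf of type $\alpha$ on $Y$ if and only if $(*)$ holds, with strict inequality whenever $0<r_\alpha(\Lambda)<R$.*

Stability and semistability are open conditions. So Theorems A and B list the components of the semistable stack for $g\ge1$. For $g\ge2$ they list the components of the moduli space of stable sheaves, which have dimension $\Delta(\alpha)+1$. For $g\ge1$ and $\gcd(R,D)=1$ they list the components of $M(Y;R,D)$. For fixed $n,R,D$, the lists depend only on $\delta$ and on whether $\delta>2g-2$.

**Example.** Let $n=R=3$, $3\nmid D$, $g\ge1$ and $\delta>0$. The types satisfying $(*)$ are:

- one type with $r_1=3$;
- $\delta$ types with $r_1=r_2=1$, given by $D/3<d_2<D/3+\delta$;
- $\binom{\delta+1}2$ types with $r_3=1$, given by $d_1,d_2\ge0$ with $d_1+2d_2\equiv D \pmod 3$ and $\max(d_1+2d_2,\,2d_1+d_2)\le3\delta$.

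So $M(Y;3,D)$ has $\binom{\delta+2}2$ components if $\delta\le2g-2$, and $\binom{\delta+1}2$ otherwise.

**Theorem C (cohomology).** *Suppose that $\delta\ge2g-2$, $R\le n$ and $\gcd(R,D)=1$. Let $\mathcal H$ be the moduli space of all stable Higgs bundles $\theta:E\to E\otimes L^{-1}$ of class $(R,D)$ on $C$. Then $M(Y;R,D)$ is stratified by affine space bundles over the connected components of $\mathcal H^{\mathbb G_m}$, one for each component. There is an isomorphism of rings*
$$H^*(M(Y;R,D),\mathbb Z)\cong H^*(\mathcal H,\mathbb Z)$$
*compatible with the mixed Hodge structures, and these are pure.*

For instance, let $C$ be a smooth curve of genus at least $2$ on a K3 or abelian surface. In coprime degree, the fibre of the Beauville–Mukai system over $nC$ has the integral cohomology ring of the rank $n$ Hitchin moduli space of $C$.

We do not determine the multiplicities of the components. When $\gcd(R,D)>1$, we do not determine the components of the coarse space that contain no stable point.

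### 1.3. Previous results

- For $n=2$, Theorems A and B are due to Savarese and Viviani [SV], after Chen–Kass [CK] and Savarese treated rank $2$. The paper [SV] leaves higher multiplicity to future work.
- For general $n$, Drézet studied quasi locally free sheaves [Dr2] and gave sufficient conditions for the existence of stable ones [Dr3]. Savarese [Sa] described the components containing stable generalized line bundles. Yuan [Yu] proved dimension bounds for curves on surfaces.
- For the nilpotent cone of the usual Hitchin system ($Y=Y_0$, $L^{-1}=\omega_C$, $R\le n$, $g\ge2$), Theorems A(1) and B(1) are due to Bozec, with an appendix by Mellit [Bo]. The inequalities $(*)$ are Bozec's. His proof uses the Lagrangian property of the nilpotent cone and the existence theorem for chains in [BGGH]. Ours uses neither.
- Bai and Fang [BF] proved that all components of the moduli space are generically generalized line bundles when $R=n$, $g\ge 2$, $\delta>2g-2$, and $Y$ is trivial or lies on a del Pezzo surface, under coprimality assumptions. This is a case of Theorem A(2).
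- Donagi, Ein and Lazarsfeld [DEL] introduced the degeneration used in Theorem C and compared the two nilpotent cones in rank $2$. For $Y=Y_0$, Theorem C is the familiar Białynicki-Birula description of the nilpotent cone.

To my knowledge, Theorems A and B are new for every $n\ge3$ outside these cases, including for the trivial curve.

The proof of Theorem A is a global form of the row and column removal of Kraft and Procesi [KP]. For Theorem B we prove a version of Lange's conjecture [RT] for two flags at once. We then vary the stability parameters of chains, a method also used in [BGGH]. Finally we optimize over filtrations, in the spirit of Simpson [Si2] and of Mellit's appendix to [Bo].

## 2. Preliminaries

### 2.1. A formal surface and a degeneration

Cover $C$ by two affine open sets $U_0,U_1$ on which $L$ is trivial. Since they are smooth, $Y$ restricts to $U_i\times\operatorname{Spec}\mathbb C[t]/(t^n)$ over $U_i$, and the gluing automorphism lifts to $\mathcal O(U_0\cap U_1)[[t]]$. Thus $Y$ lies in a smooth formal surface $S$.

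From now on $I$ is the invertible ideal of $C$ in $S$. We put $C_m=V(I^m)$, so that $Y=C_n$. We write $\mathfrak M(C_m)$ for the stack of all pure sheaves on $C_m$.

Conjugating the gluing by $t\mapsto st$ gives a $\mathbb G_m$-equivariant flat family $Y_s\subset S_s$, for $s\in\mathbb A^1$. This is the deformation to the normal cone. We have $Y_s\cong Y$ for $s\ne0$, and $Y_0$ is the trivial curve.

A pure sheaf on some $C_m$ has projective dimension at most one over $\mathcal O_S$, locally. For two such sheaves, $\operatorname{Ext}^i_S(F'',F')=0$ for $i>2$, and
$$\sum_i(-1)^i\dim\operatorname{Ext}^i_S(F'',F')=-\delta\operatorname{rk}F'\operatorname{rk}F''. \tag{2.1}$$
By additivity it suffices to check (2.1) for vector bundles on $C$. There it follows from $\mathcal Ext^1_S(F'',F')=\mathcal Hom(F'',F')\otimes L^{-1}$.

We use that the local dimension of an algebraic stack is the dimension of a miniversal deformation ring minus the dimension of the automorphism group.

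**Lemma 2.1.** *Let $T$ be a scheme of finite type over $\mathbb A^1$, and let $\mathcal F',\mathcal F''$ be flat families over $T$ of pure sheaves of ranks $R',R''$ on thickenings of $C$ in the $S_s$. At every point over $x\in T$, the stack of extensions of $\mathcal F''$ by $\mathcal F'$ has dimension at least $\dim_xT+\delta R'R''$.*

*Proof.* The stack is algebraic, because all the extensions live on one finite thickening. Let $F',F''$ be the fibres at $x$, and put $e^i=\dim\operatorname{Ext}^i_{S_s}(F'',F')$. For a small extension $B\to B/J$ of Artin local $\mathcal O_{T,x}$-algebras, apply $\operatorname{Hom}(\mathcal F''_B,-)$ to
$$0\to F'\otimes J\to\mathcal F'_B\to\mathcal F'_{B/J}\to0 .$$
The long exact sequence shows that the relative automorphism, tangent and obstruction spaces have dimensions $e^0,e^1,e^2$. A miniversal ring is therefore a quotient of $\widehat{\mathcal O}_{T,x}[[z_1,\dots,z_{e^1}]]$ by at most $e^2$ equations. Now use (2.1). ∎

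### 2.2. Standard subsheaves

Let $F$ be any coherent sheaf on $Y$. Call a subsheaf *standard* if it is obtained from the $F^{(p)}$ and the $I^qF$ by sums and intersections. For a lower set $\Lambda\subset P$ put
$$F_\Lambda=\sum_{(p,q)\in\Lambda}F^{(p)}\cap I^qF,\qquad \Lambda^-=\{(p-1,q+1):(p,q)\in\Lambda,\ p\ge2\}.$$
The set $\Lambda^-$ is a lower set contained in $\Lambda$.

**Lemma 2.2.** *The standard subsheaves are the $F_\Lambda$. The map $\Lambda\mapsto F_\Lambda$ takes unions to sums and intersections to intersections. If $F$ has type $\alpha$, then $[F_\Lambda]=(r_\alpha(\Lambda),d_\alpha(\Lambda))$. Moreover $IF_\Lambda=F_{\Lambda^-}$, and $(F_\Lambda:I)=\{f:If\subset F_\Lambda\}$ is standard.*

*Proof.* Two filtrations generate a distributive lattice. Its members correspond to lower sets of index pairs, compatibly with unions and intersections, and each member is filtered by the bigraded pieces in its lower set.

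We have $F^{(p)}\cap I^qF=I^qF^{(p+q)}$, and the image of this sheaf in $K_p$ is $K_{p+q}\otimes L^q$. So the bigraded piece at $(p,q)$ is $A_{p+q}\otimes L^q$, which vanishes outside $P$. This proves the first three assertions. The same identity gives $IF_\Lambda=F_{\Lambda^-}$.

By distributivity, a standard subsheaf is an intersection of sheaves $F^{(p)}+I^qF$. For $q\ge1$ we have $((F^{(p)}+I^qF):I)=F^{(p+1)}+I^{q-1}F$. This proves the last assertion. ∎

In particular, the conditions in Theorem B are necessary.

### 2.3. The strata

A *family of type $\alpha$* is a family $\mathcal F$ of coherent sheaves of type $\alpha$ such that every $\mathcal F/I^j\mathcal F$ is flat over the base. This is a locally closed condition, by flattening stratification.

In such a family, the sheaves $I^j\mathcal F$, $\mathcal F^{(j)}$ and $K_j$ are flat and commute with base change. So do the $A_j$, since they are cokernels of fibrewise injective maps. Hence so do all the $\mathcal F_\Lambda$ and their quotients by one another. Conversely, flatness of the $A_j$ implies flatness of the $\mathcal F/I^j\mathcal F$.

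Let $\mathfrak C_\alpha\to\mathbb A^1$ be the stack of such families on the curves $Y_s$. We do not require purity here. Versions of the next statement appear in [Dr2, MS, Bo, SV].

**Proposition 2.3.** *Suppose that each $\alpha_k$ is the class of a coherent sheaf on $C$. Then $\mathfrak C_\alpha\to\mathbb A^1$ is smooth, with nonempty irreducible fibres of dimension $\Delta(\alpha)$. Every system of injections $K_{k+1}\otimes L\to K_k$ with cokernels of classes $\alpha_k$ comes from a sheaf on $Y$. Pure sheaves of type $\alpha$ exist if and only if $\alpha$ is admissible.*

*Proof.* Let $\bar F$ be a sheaf on $C_{n-1}$ and $K$ a sheaf on $C$. Then $\mathcal Tor_1^{C_n}(\bar F,\mathcal O_C)=\bar F^{(1)}\otimes L$. Since $\operatorname{Ext}^2_C=0$, change of rings gives an exact sequence
$$0\to\operatorname{Ext}^1_C(\bar F/I\bar F,K)\to\operatorname{Ext}^1_{C_n}(\bar F,K)\to\operatorname{Hom}(\bar F^{(1)}\otimes L,K)\to0 .\tag{2.2}$$
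The last map records multiplication by $I$ in the extension $F$. We have $K=F^{(1)}$ exactly when this homomorphism is injective. The same sequence holds for families of fixed type over an affine base.

Thus $F$ is built from $\bar F=F/F^{(1)}$, which has type $(\alpha_2,\dots,\alpha_n)$, in three steps:

1. Choose $A_1$ in the smooth irreducible stack of sheaves on $C$ of class $\alpha_1$.
2. Choose an extension $K_1$ of $A_1$ by $K_2\otimes L$ on $C$.
3. Lift the inclusion $K_2\otimes L\to K_1$ through (2.2).

Steps 2 and 3 are parametrized by torsors under vector bundle stacks. By induction on $n$, this proves smoothness, irreducibility and the assertion about injections.

We have $[\bar F/I\bar F]=[K_2\otimes L]+(0,\delta(R-\nu_1))$. With $\chi_C$ the Euler form of $C$, the three steps therefore add
$$-\chi_C(A_1,A_1)-\chi_C(A_1,K_2\otimes L)-\chi_C(\bar F/I\bar F,K_1)=(g-1)\nu_1^2+\delta\nu_1(R-\nu_1)$$
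to the dimension. Summing gives $\Delta(\alpha)$.

Finally, $F$ is pure if and only if $K_1$, and hence every $K_k$, is locally free. Such a system exists exactly when the last nonzero $\alpha_k$ has positive rank. ∎

## 3. Irreducible components

The stratification by type is locally finite, so every component is the closure of a stratum. Write
$$\Delta(\alpha)=\tfrac12\delta R^2+\left(g-1-\tfrac12\delta\right)\sum\nu_i^2 .$$

**Proof of Theorem A(1).** Under specialization, $\nu_1+\dots+\nu_j=\operatorname{rk}(F/I^jF)$ can only increase. The sequence $(\nu_i)$ is nonincreasing with sum $R$, so $\sum\nu_i^2$ can only increase too. Hence a stratum in the boundary of $\mathfrak M_\alpha$ would have dimension at least $\Delta(\alpha)$. This is impossible, so every stratum is dense in a component. ∎

For the rest of this section, assume that $\delta\ge0$ and $\epsilon:=\delta-2g+2>0$.

For a pure sheaf $F$ of type $\alpha$ on $C_m$, define
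$$\operatorname{ex}_m(F)=\dim_F\mathfrak M(C_m)-\Delta(\alpha)\ \ge0 .$$
The closure of a stratum fails to be a component if and only if $\operatorname{ex}_m$ is positive at all points of the stratum.

**Lemma 3.1.** *For $0<j<m$ we have $\operatorname{ex}_m(F)\ge\operatorname{ex}_j(F^{(j)})+\operatorname{ex}_{m-j}(F/F^{(j)})$.*

*Proof.* Put $F'=F^{(j)}$ and $F''=F/F'$. Both are pure. Consider the stack of extensions of a pure sheaf of class $[F'']$ on $C_{m-j}$ by a pure sheaf of class $[F']$ on $C_j$. It maps representably to $\mathfrak M(C_m)$. The fibre over $F$ is one point, because a subsheaf of class $[F']$ killed by $I^j$ must equal $F'$. By Lemma 2.1,
$$\dim_F\mathfrak M(C_m)\ge\dim_{F'}\mathfrak M(C_j)+\dim_{F''}\mathfrak M(C_{m-j})+\delta\operatorname{rk}F'\operatorname{rk}F''.$$
The numbers $\Delta$ satisfy the same relation with equality. ∎

**Lemma 3.2.** *Let $Q$ be a pure sheaf on $C_N$ whose rank sequence $(\nu_1,\dots,\nu_N)$ is either*

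- *(a) $(r,0)$, with $N=2$ and $r\ge2$; or*
- *(b) $(2,1,\dots,1,0)$, with $N\ge3$.*

*Then $Q$ is a flat limit of pure sheaves on $C_N$ with a different rank sequence.*

*Proof.* (a) Here $Q$ is a vector bundle of rank $r$ on $C$. We first find a nonzero $\theta:Q\to Q\otimes L^{-1}$ with $\theta^2=0$.

For a line bundle $M$ on $C$, put $\chi_1=\chi_C(M,Q)$ and $\chi_2=\chi_C(Q,M\otimes L^{-1})$. Then $\chi_1+\chi_2=r\epsilon$. Fix the degree of $M$ so that $1\le\chi_1\le r$. Then $\chi_2\ge0$.

Let $Z$ be the projective scheme of triples $(M,[u],[v])$, with nonzero maps $u:M\to Q$ and $v:Q\to M\otimes L^{-1}$. It is nonempty if $\chi_2>0$. If $\chi_2=0$, then $\epsilon=1$, so $g\ge1$. Some $M$ still admits a nonzero $v$. Otherwise a nonzero sheaf on the Jacobian would have zero Fourier–Mukai transform, contrary to [Mu].

Represent the two cohomologies by two-term complexes of vector bundles on the Picard variety. This presents $Z$ as the zero locus of a section of a vector bundle on a fibre product of projective bundles, and gives
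$$\dim Z\ge g+\chi_1+\chi_2-2=g-2+r\epsilon\ge g-1+\epsilon=h^0(L^{-1}).$$
Composition defines a map $Z\to\mathbb P\operatorname{Hom}(Q,Q\otimes L^{-1})$. Its fibres are finite, since $u(M)$ lies between the image of $Q\otimes L$ and its saturation. So the image of $Z$ meets the linear subspace of traceless maps, which has codimension at most $h^0(L^{-1})$. A traceless map $\theta$ of rank one has $\theta^2=0$.

Put $Q'=\ker\theta$. By (2.2), the nonzero map $(Q/Q')\otimes L\to Q'$ induced by $\theta$ lifts to $\xi\in\operatorname{Ext}^1_{C_2}(Q/Q',Q')$. Add $\tau\xi$ to the extension class of $Q$. For $\tau\ne0$ the resulting sheaf is not killed by $I$.

(b) Here $\operatorname{rk}Q=N$. Let $A$ be a miniversal deformation ring of $Q$ as an $\mathcal O_S$-module. Its tangent and obstruction spaces are $\operatorname{Ext}^1_S(Q,Q)$ and $\operatorname{Ext}^2_S(Q,Q)$. By (2.1),
$$\dim A\ge\delta N^2+\dim\operatorname{End}Q .$$
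Locally, every deformation is the cokernel of a square matrix. The determinants define a deformation of the divisor $C_N\subset S$. Deformations of this divisor are pro-representable, with tangent space $H^0(I^{-N}/\mathcal O_S)$. This space has dimension $\sum_{k=1}^N(k\delta+1-g)$, because $k\delta>2g-2$ for all $k\ge1$.

So that many equations in $A$ suffice to keep the divisor constant. On their zero locus, $I^N$ kills the deformed sheaf, by Cramer's rule. The resulting quotient of $A$ carries a deformation on $C_N$ with injective Kodaira–Spencer map. It is therefore a quotient of a miniversal ring of $Q$ on $C_N$. Hence
$$\dim_Q\mathfrak M(C_N)\ge(g-1)N+\delta\tbinom N2 .$$
This exceeds by $\epsilon$ the dimension of every stratum with rank sequence $(2,1,\dots,1,0)$. ∎

**Lemma 3.3.** *Let $G$ be a pure sheaf on $C_N$ whose rank sequence is obtained from one in Lemma 3.2 by adding $h\ge0$ to every entry. Then $\operatorname{ex}_N(G)>0$.*

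*Proof.* It suffices to show that a general $G$ of the given type is a limit of sheaves of another type.

Since $r_{N-1}>0$, the type $(\alpha_1,\dots,\alpha_{N-1},0)$ is admissible. Take a system of vector bundles $K_i$ of this type. Add to $K_i$ the summand $W\otimes L^{N-i}$, where $W$ is a vector bundle of class $\alpha_N$. By Proposition 2.3 and openness, $K_N\otimes L^{N-i}$ is a subbundle of $K_i$, for every $i$ and for general $G$.

Let $U$ be an affine open set on which $K_N$ is trivial, and write $\mathcal O=\mathcal O_{C_N}$. Lifting a basis of $K_N$ gives an injection $\mathcal O^h\to G$ over $U$. Its cokernel $Q_U$ is filtered by the vector bundles $K_i/(K_N\otimes L^{N-i})$ for $i<N$. So $Q_U$ is pure and is killed by $I^{N-1}$. Since $C_N$ is Gorenstein, $\operatorname{Ext}^1(Q_U,\mathcal O)=0$. Hence $G|_U\cong\mathcal O^h\oplus Q_U$.

Cover $C$ by two such open sets. In the transition matrix of $G$, the block $a:\mathcal O^h\to\mathcal O^h$ is invertible, since it induces the transition matrix of $K_N$. So the transition matrix factors as
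$$\begin{pmatrix}1&0\\c&1\end{pmatrix}\begin{pmatrix}a&0\\0&d\end{pmatrix}\begin{pmatrix}1&b\\0&1\end{pmatrix}$$
with $d$ an isomorphism. Use $d$ to glue the two sheaves $Q_U$ into a sheaf $Q$ on $C_N$.

By Lemma 3.2, $Q$ is the fibre at $\tau=0$ of a flat family $\mathcal Q$, over a smooth affine curve with parameter $\tau$, whose general fibre has a different rank sequence. On the affine overlap, $c:\mathcal O^h\to Q$ lifts to this family. So does $b:Q\to\mathcal O^h$. Indeed, $\operatorname{Ext}^1(Q,\mathcal O)=0$ implies that $\tau$ acts surjectively on the finitely generated module $\operatorname{Ext}^1(\mathcal Q,\mathcal O)$. It therefore acts injectively, and the obstruction to lifting $b$ vanishes.

The lifted matrices glue two copies of $\mathcal O^h\oplus\mathcal Q$ into a flat deformation of $G$. Its general fibre has a different rank sequence. ∎

**Proof of Theorem A(2).** Let $F$ be pure of type $\alpha$, with $r_1+\dots+r_{n-1}\ge2$. If $r_k\ge2$ for some $k<n$, put $i=j=k$. Otherwise choose $i<j<n$ with $r_i=r_j=1$ and $r_k=0$ for $i<k<j$.

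The sheaf $G=F^{(j+1)}/F^{(i-1)}$ on $C_N$, where $N=j-i+2$, satisfies the hypothesis of Lemma 3.3. By Lemma 3.1,
$$\operatorname{ex}_n(F)\ge\operatorname{ex}_N(G)>0 .$$
So $\overline{\mathfrak M_\alpha}$ is not a component.

The remaining types satisfy $\nu_1-\nu_n\le1$. This condition and $R$ determine $(\nu_i)$, so their strata all have the same dimension. None can lie in the boundary of another, so each is dense in a component. ∎

## 4. Semistable bundles with two flags

In Sections 4 and 5 we assume $g\ge1$. This section concerns only the smooth curve $C$. The first lemma is a form of the continuous global generation of Pareschi and Popa [PP].

**Lemma 4.1.** *Let $W$ be a line subbundle of a vector bundle $V$. Suppose either that $H^0(V\otimes\eta)=0$ for all $\eta\in\operatorname{Pic}^0C$, or that $g\ge2$ and this holds for all but finitely many $\eta$. Then for general $\eta$, and then general $x\in C$, a simple pole at $x$ with values in $W\otimes\eta$ defines a nonzero class in $H^1(V\otimes\eta)$.*

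*Proof.* Embed $C$ in its Jacobian. The Fourier–Mukai transforms of $W$ and $V$ are sheaves $\widehat W,\widehat V$ placed in degree one. Their fibres are $H^1(W\otimes\eta)$ and $H^1(V\otimes\eta)$.

In the first case $\widehat V$ is locally free. In the second it has projective dimension at most one, and is locally free outside a finite subset of a smooth variety of dimension at least two. In both cases it is torsion free.

The transform is an equivalence [Mu], so $\widehat W\to\widehat V$ is nonzero. It is therefore nonzero at a general $\eta$. By Serre duality, simple poles at the points of any infinite subset of $C$ span $H^1(W\otimes\eta)$. So only finitely many of them can map to zero. ∎

### 4.1. Linked bundles

Let $\ell_1,\dots,\ell_r$ be line bundles. A *link $i\to j$*, where $|i-j|=1$, is a point $x\in C$ together with a nonzero principal part $u\in\mathcal Hom(\ell_i,\ell_j(x))|_x$.

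Suppose given links at distinct points. The *linked bundle* $E$ is the sheaf of rational sections $(f_k)$ of $\bigoplus\ell_k$ such that:

- all the $f_k$ are regular away from the link points;
- at a link $i\to j$, the $f_k$ with $k\ne j$ are regular, and $f_j$ has principal part $u(f_i)$.

For $J\subset[1,r]$, let $E[J]$ be the subbundle where $f_k=0$ for all $k\notin J$. Inspecting the stalks gives
$$\deg E[J]=\sum_{k\in J}\deg\ell_k-\#\{\text{links } i\to j:\ i\in J,\ j\notin J\}, \tag{4.1}$$
$$E[1,j]+E[i+1,r]=E\qquad(i<j). \tag{4.2}$$
Equation (4.2) also holds for $i=j$ if no link joins $i$ and $i+1$.

**Lemma 4.2.** *Let $\gcd(r,d)=1$ and $\mu=d/r$. There is a stable linked bundle with $\deg\ell_i=\lfloor i\mu\rfloor-\lfloor(i-1)\mu\rfloor$, with one link $i+1\to i$ for each $i<r$, and with no other links.*

*Proof.* We use induction on $r$, the case $r=1$ being clear. Write $(r,d)=(r',d')+(r'',d'')$ with $r',r''>0$ and $r'd''-r''d'=1$. Put $\mu'=d'/r'$ and $\mu''=d''/r''$.

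For $0\le i\le r'$ we have $i\mu-i\mu'=i/(rr')\in[0,1/r')$. For $0<j\le r''$ we have
$$(r'+j)\mu-d'-j\mu''=(r''-j)/(rr'')\in[0,1/r'').$$
So $\lfloor i\mu\rfloor=\lfloor i\mu'\rfloor$ and $\lfloor(r'+j)\mu\rfloor=d'+\lfloor j\mu''\rfloor$. The required list of degrees is thus the list for $(r',d')$ followed by the list for $(r'',d'')$.

Let $E',E''$ be the stable linked bundles given by induction. Adding a link $r'+1\to r'$ to $E'\oplus E''$ gives an extension
$$0\to E'\to E\to E''\to0$$
whose class is that of the principal part, up to sign. Since $\mu'<\mu''$, Lemma 4.1 applies to $V=\mathcal Hom(E'',E')$, with $W$ the line subbundle generically equal to $\mathcal Hom(\ell_{r'+1},\ell_{r'})$. After twisting $E'$ by a general $\eta$, we can therefore make the extension nonsplit.

Suppose that $E$ is not stable. Then it has a stable subsheaf $G$ of rank less than $r$ and slope at least $\mu$. Every fraction strictly between $\mu'$ and $\mu''$ has denominator at least $r$. So $G$ has slope at least $\mu''$. The map $G\to E''$ is then nonzero, hence an isomorphism. This splits the extension, a contradiction. ∎

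### 4.2. Two flags of prescribed classes

Let $\beta_1,\dots,\beta_m$ be classes of coherent sheaves on $C$. Torsion classes and the zero class are allowed. Write
$$(\rho_k,\sigma_k)=\beta_1+\dots+\beta_k,\qquad (r,d)=(\rho_m,\sigma_m).$$
Assume $r>0$, and put $\mu=d/r$. Label each $k$ with $0<k<m$ as either an *ascent* or a *descent*. Regard $0$ and $m$ as both.

**Proposition 4.3.** *Suppose that $\sigma_k\le\rho_k\mu$ at ascents and $\sigma_k\ge\rho_k\mu$ at descents. Then there is a semistable bundle $E$ of class $(r,d)$, with increasing subsheaves $U_l$ indexed by the ascents and decreasing subsheaves $V_k$ indexed by the descents, such that:*

1. *$[U_l]=(\rho_l,\sigma_l)$ and $[V_k]=(r-\rho_k,d-\sigma_k)$.*
2. *$U_l\cap V_k=0$ for $l\le k$, and $U_l+V_k=E$ for $k\le l$.*
3. *If $g\ge2$, every subsheaf $G\subset E$ of slope $\mu$ is a sum of sheaves $U_l\cap V_k$, and satisfies $\operatorname{Hom}(G,E/G)=0$.*

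*Proof.* Call an index $k$ *tight* if $\sigma_k=\rho_k\mu$.

*The bundle.* Let $h=\gcd(r,d)$. Take the bundle of class $(r/h,d/h)$ from Lemma 4.2, and let $E_1,\dots,E_h$ be its twists by general line bundles of degree zero. They are pairwise nonisomorphic. Their direct sum is a linked bundle with $\deg\ell_i=\lfloor i\mu\rfloor-\lfloor(i-1)\mu\rfloor$. It has a link $i+1\to i$ exactly when $i\mu\notin\mathbb Z$.

For each $0<i<r$ with $i\mu\in\mathbb Z$, add the following new links at general points:

- a link $i+1\to i$, unless some tight descent $k$ has $\rho_k=i$;
- a link $i\to i+1$, unless some tight ascent $l$ has $\rho_l=i$.

Multiplying the new principal parts by $\tau$ gives a family of bundles whose fibre at $\tau=0$ is $\bigoplus E_j$. Let $E$ be a general member. It is semistable.

*The flags.* By (4.1), the hypotheses, and the rule for adding links,
$$c_l:=\deg E[1,\rho_l]-\sigma_l\ge0,\qquad c'_k:=\deg E[\rho_k+1,r]-(d-\sigma_k)\ge0$$
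for all ascents $l$ and descents $k$. Torsion classes have nonnegative degree. So $c_l=0$ if $\rho_l=0$, and $c'_k=0$ if $\rho_k=r$.

Choose two distinct points $y,y'$ away from the links. Define $U_l\subset E[1,\rho_l]$ by requiring the coordinate $f_{\rho_l}$ to vanish to order $c_l$ at $y$. Define $V_k\subset E[\rho_k+1,r]$ by requiring $f_{\rho_k+1}$ to vanish to order $c'_k$ at $y'$.

These sheaves have the classes in (1). They are nested, because $\sigma_k$ is nondecreasing on any interval where $\rho_k$ is constant. For $l\le k$, the sheaves $U_l$ and $V_k$ involve disjoint sets of coordinates, so $U_l\cap V_k=0$.

Now let $k\le l$. If $\rho_k<\rho_l$, then (4.2) gives $U_l+V_k=E$ away from $y$ and $y'$. At $y$ the sheaf $V_k$ contains the summand $\ell_{\rho_l}$, and at $y'$ the sheaf $U_l$ contains $\ell_{\rho_k+1}$. So equality holds everywhere.

If $\rho_k=\rho_l=i$, then $i\mu\le\sigma_k\le\sigma_l\le i\mu$, so both indices are tight. Hence no link joins $i$ and $i+1$, we have $c_l=c'_k=0$, and $E=U_l\oplus V_k$. This proves (2).

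*Subsheaves of slope $\mu$.* Let $g\ge2$. The second case of Lemma 4.1 applies to $\mathcal Hom(E_j,E_{j\pm1})$, by stability and comparison of determinants. So each new link has a nonzero class in its own summand $\operatorname{Ext}^1(E_j,E_{j\pm1})$. Up to sign, the sum of these classes is the Kodaira–Spencer class of our family at $\tau=0$.

Consider the relative Quot scheme of subsheaves of slope $\mu$. It is proper over the $\tau$-line. Its points over $0$ are the partial sums $G_0$ of the $E_j$. It is unramified at these points, since $\operatorname{Hom}(E_j,E_{j'})=0$ for $j\neq j'$.

If $G_0$ lies on a component dominating the line, then it lifts to first order. The Kodaira–Spencer class then has zero component in $\operatorname{Ext}^1(G_0,(\bigoplus E_j)/G_0)$. So no link leaves the set $J$ of coordinates of $G_0$. Conversely, for each such $J$, the subbundle $E[J]$ has slope $\mu$ for every $\tau$. By properness, for general $\tau$ the Quot scheme is reduced and consists exactly of these $E[J]$. Reducedness gives $\operatorname{Hom}(G,E/G)=0$.

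Let $[i+1,i']$ be a maximal interval of such a set $J$. No link leaves it, so there are a tight descent $k$ with $\rho_k=i$ and a tight ascent $l$ with $\rho_l=i'$. By semistability, $V_k=E[i+1,r]$ and $U_l=E[1,i']$. Thus $E[i+1,i']=U_l\cap V_k$. The sheaf $E[J]$ is the sum of these subbundles, since both have the same rank and slope. ∎

## 5. Existence of semistable and stable sheaves

Fix an admissible type $\alpha$. If $F'\subset F''$ are standard subsheaves of $F$, the *standard subsheaves of $F''/F'$* are the images of the standard subsheaves lying between them.

### 5.1. Subquotients that live on the reduced curve

**Proposition 5.1.** *A general sheaf $F$ of type $\alpha$ on $Y$ has the following property. Let $F'\subset F''$ be standard, with $IF''\subset F'$. Suppose that $H=F''/F'$ has positive rank and slope $\mu$, and that*
$$\deg G\le\mu\operatorname{rk}G \tag{5.1}$$
*for all standard $G\subset H$. Then (5.1) holds for all $G\subset H$. If $g\ge2$, equality holds only for standard $G$.*

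*Proof.* By Lemma 2.2 we may write $F'=F_{\Lambda'}$ and $F''=F_{\Lambda''}$ with $(\Lambda'')^-\subset\Lambda'\subset\Lambda''$. There are finitely many such pairs. The hypothesis depends only on the pair and on $\alpha$. Fix a pair that satisfies it.

*Step 1: reduction to one example.* It suffices to find one coherent sheaf of type $\alpha$ on the trivial curve $Y_0$ for which $H$ is semistable and, if $g\ge2$, every $G\subset H$ of slope $\mu$ is standard and has $\operatorname{Hom}(G,H/G)=0$.

Indeed, the sheaves $H$ form a flat family on $\mathfrak C_\alpha$, and semistability is open. For $g\ge2$, the relative Quot scheme of subsheaves of slope $\mu$ is proper. It is unramified over the example, and the sections defined by the standard subsheaves cover that fibre. So they cover all nearby fibres.

The conclusion thus holds on a nonempty open substack of $\mathfrak C_\alpha$. By Proposition 2.3, this substack is dense in some fibre with $s\ne0$, where $Y_s\cong Y$.

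*Step 2: the shape of $B=\Lambda''\setminus\Lambda'$.* Since $(\Lambda'')^-\subset\Lambda'$, the set $B$ meets each line $p+q=\text{const}$ at most once. It is order convex, so its order is generated by unit steps. Each connected component of $B$ is therefore a path $b_1,\dots,b_m$, where $b_k=(p_k,q_k)$ and each step $b_{k+1}-b_k$ is $(1,0)$ or $(0,1)$. Call $k$ an ascent in the first case and a descent in the second.

Let $\beta_k$ be the class of the bigraded piece at $b_k$. The sheaf $H$ is the direct sum of the standard subsheaves belonging to the components. By (5.1), each component has either total class zero, or positive rank and slope $\mu$. Ignore the components of class zero.

An initial segment ending at an ascent is a lower set of $B$. So is a final segment beginning just after a descent. Hence (5.1) gives the hypothesis of Proposition 4.3 for each component.

*Step 3: a sheaf on $Y_0$ for one path.* Take $E,U_l,V_k$ from Proposition 4.3. For $p,q\ge0$ put
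$$E^{p}=U_{\#\{i\,:\,p_i\le p\}},\qquad E_{q}=V_{\#\{i\,:\,q_i<q\}} .$$
By parts (1) and (2) of that proposition, $[E^p\cap E_q]=\sum_{b_i\le(p,q)}\beta_i$. So the bigraded piece of $E$ at $b_i$ has class $\beta_i$, and all other bigraded pieces vanish.

For $j\ge0$ put $N_j=E_j$ and $N_{-j}=E/E^j$. Both definitions give $N_0=E$. The inclusions and projections $N_j\to N_{j-1}$ make
$$N=\bigoplus_{j\in\mathbb Z}N_j\otimes L^{-j}$$
a graded module over $\bigoplus_{k\ge0}L^k$. Omit the twists, and write $t$ for a local generator of $L$.

- On $N_j$ with $j\ge0$, the kernel of $t^p$ is $E_j\cap E^{p-j}$ and the image of $t^q$ is $E_{j+q}$.
- On $N_{-j}$, the kernel of $t^p$ is $E^{p+j}/E^j$ and the image of $t^q$ is the image of $E_{q-j}$.

Here $E^p=0$ for $p\le0$ and $E_q=E$ for $q\le0$.

So for every $j\in\mathbb Z$, the degree $j$ part of the bigraded piece of $N$ at $(p,q)$ is the piece of $E$ at $(p-j,q+j)$, twisted by $L^{-j}$. It follows that $N$ lives on $Y_0$. Its type agrees with $\alpha$ at the indices $p_i+q_i$, and is zero at all other indices.

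The pieces of $N$ at the $b_i$ all lie in degree zero. Hence $N_{\Lambda''}/N_{\Lambda'}=E$, and the $U_l$ and $V_k$ are standard subsheaves of it.

*Step 4: assembling the example.* Take the direct sum of the sheaves $N$ over the components of $B$. For each index $k$ not yet accounted for, add $A\otimes\bigoplus_{i<k}L^i$, where $A$ is any sheaf on $C$ of class $\alpha_k$.

The result has type $\alpha$. Its subquotient $H$ is the direct sum of the bundles $E$, so it is semistable. By twisting these bundles by general line bundles of degree zero, we may assume that no two have a common Jordan–Hölder factor. Every subsheaf of slope $\mu$ is then a direct sum of subsheaves of the summands. For $g\ge2$, Proposition 4.3(3) gives the remaining properties required in Step 1. ∎

### 5.2. Chains

Fix a pure sheaf $F$ as in Proposition 5.1. A *good filtration* is an increasing filtration $(F_i)_{i\in\mathbb Z}$ by standard subsheaves, with $F_i=0$ for $i\ll0$, $F_i=F$ for $i\gg0$, and $IF_i\subset F_{i-1}$. The filtration by the $F^{(i)}$ is good.

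The graded object $\operatorname{gr}F$ of a good filtration is a *chain*: a sequence of sheaves $H_i$ on $C$, almost all zero, with maps $H_i\otimes L\to H_{i-1}$. A subchain of $\operatorname{gr}F$ is *standard* if each of its terms is a standard subsheaf of $F_i/F_{i-1}$.

A *standard subquotient* is the quotient of a standard subchain by a smaller one. Its standard subchains are defined in the evident way. They form a finite lattice. By Lemma 2.2, images and preimages of standard subsheaves under the chain maps are standard.

For real numbers $a=(a_i)$ and a chain $\mathbf G$, put
$$e_a(\mathbf G)=\sum_i(\deg G_i+a_i\operatorname{rk}G_i).$$
Call $a$ *allowed* for a standard subquotient $\mathbf H$ if $e_a(\mathbf H)=0$ and $e_a\le0$ on all standard subchains of $\mathbf H$. Call a subchain *tight* if $e_a$ vanishes on it.

**Proposition 5.2.** *Let $a$ be allowed for a standard subquotient $\mathbf H$.*

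1. *Every subchain $\mathbf G\subset\mathbf H$ has $e_a(\mathbf G)\le0$.*
2. *If $g\ge2$, every tight subchain is standard.*

*Proof.* Every nonzero $H_i$ has positive rank. Otherwise it would generate a nonzero standard torsion subchain, on which $e_a$ is positive.

If $\mathbf H$ has only one nonzero term, both assertions follow from Proposition 5.1. We now assume that it has $w\ge2$ nonzero terms. For each assertion we use induction on the number of standard subchains.

(1) Suppose first that $\mathbf H$ has a tight standard subchain $\mathbf T\ne0,\mathbf H$. Then $a$ is allowed for $\mathbf T$ and for $\mathbf H/\mathbf T$. The assertion follows by induction, applied to $\mathbf G\cap\mathbf T$ and to the image of $\mathbf G$ in $\mathbf H/\mathbf T$.

Let $j$ be the smallest index with $H_j\ne0$. If $H_{j+1}=0$, then $\mathbf H$ is a direct sum of two nonzero standard subchains. Both are tight, and we are in the case just treated. So assume $H_{j+1}\neq0$, and put
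$$v(\mathbf G)=\frac{\operatorname{rk}G_{j+1}}{\operatorname{rk}H_{j+1}}-\frac{\operatorname{rk}G_j}{\operatorname{rk}H_j}.$$

The real $\lambda$ for which $e_a+\lambda v$ comes from an allowed parameter form a closed interval containing $0$. It has a finite left endpoint, because the standard subchain $H_j$ has $v=-1$.

At a finite endpoint, some standard subchain with $v\ne0$ is tight. This subchain is neither $0$ nor $\mathbf H$, so (1) holds at that endpoint. If both endpoints are finite, (1) at $\lambda=0$ follows by linearity.

Otherwise $v\le0$ on all standard subchains. Let $\varphi:H_{j+1}\otimes L\to H_j$ be the chain map. Apply $v\le0$ to the subchain given by the kernel of $\varphi$ in degree $j+1$, and to the subchain $(H_{j+1},\operatorname{im}\varphi)$. This shows that $\varphi$ is generically an isomorphism. Hence $v(\mathbf G)\le0$ for every subchain $\mathbf G$. If $\lambda_-\le0$ is the left endpoint, then
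$$e_a(\mathbf G)\le e_a(\mathbf G)+\lambda_-v(\mathbf G)\le0 .$$

(2) Let $\mathbf G\ne0$ be tight. The allowed parameters form a polyhedron in $\mathbb R^w$. It contains no line, since the truncations $(H_i)_{i\le k}$ are standard and their rank vectors span $\mathbb R^w$.

By (1), the affine function $a\mapsto e_a(\mathbf G)$ has maximum $0$ on this polyhedron. The maximum is attained at a vertex, so we may assume that $a$ is a vertex. Then
$$\text{the rank vectors of the tight standard subchains span }\mathbb R^w. \tag{5.2}$$

By (1), sums and intersections of tight subchains are tight. A strict inclusion between tight subchains increases the total rank. It is enough to treat a minimal nonzero tight $\mathbf G$. Indeed, once such a subchain is known to be standard, we can divide by it and use induction.

Suppose that $\mathbf G$ is minimal and is not standard. Choose a minimal nonzero tight standard subchain $\mathbf T$. By (5.2), $\mathbf T\ne\mathbf H$. By induction, $\mathbf T$ is minimal among all nonzero tight subchains, so $\mathbf G\cap\mathbf T=0$.

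By induction applied to $\mathbf H/\mathbf T$, the sum $\mathbf G+\mathbf T$ is standard. If it were a proper subchain, induction applied to it would show that $\mathbf G$ is standard. Therefore
$$\mathbf H=\mathbf G\oplus\mathbf T .$$

Any other nonzero proper tight subchain would project isomorphically onto both summands. All tight subchains would then have proportional rank vectors, contrary to (5.2). So the only tight standard subchains are $0$, $\mathbf T$ and $\mathbf H$. By (5.2), the rank vectors of $\mathbf T$ and $\mathbf H$ are independent.

We can therefore choose $a'$ near $a$ with $e_{a'}(\mathbf H)=0$ and $e_{a'}(\mathbf T)<0$. All the other inequalities were strict, so $a'$ is allowed. But $e_{a'}(\mathbf G)>0$, contradicting (1). ∎

### 5.3. Proof of Theorem B

Necessity was noted after Lemma 2.2. For sufficiency, let $F$ be a general sheaf of type $\alpha$. It is pure and satisfies Proposition 5.1. Put
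$$e(G)=\deg G-\tfrac DR\operatorname{rk}G .$$

**(1)** By $(*)$, we have $e\le0$ on standard subsheaves. For a good filtration, the finite sum $\sum_ie(F_i)$ is thus a nonpositive element of $\frac1R\mathbb Z$. Choose a good filtration that maximizes it.

Let $\mathbf G\subset\operatorname{gr}F$ be a standard subchain, and let $\widetilde F_i\subset F_i$ be the preimage of $G_i$. Then $(\widetilde F_i)$ is a good filtration. With $a_i=-D/R$ for all $i$,
$$\sum_ie(\widetilde F_i)=\sum_ie(F_i)+e_a(\mathbf G). \tag{5.3}$$
Maximality gives $e_a(\mathbf G)\le0$. So $a$ is allowed for $\operatorname{gr}F$.

Any subsheaf $G\subset F$ gives a subchain $\operatorname{gr}G\subset\operatorname{gr}F$, using the filtration $G\cap F_i$. By Proposition 5.2(1),
$$e(G)=e_a(\operatorname{gr}G)\le0 .$$
Thus $F$ is semistable.

**(2)** Now $e\le-1/R$ on every standard subsheaf other than $0$ and $F$. The number of nontrivial terms of a maximizing filtration is therefore bounded. So there are finitely many maximizing filtrations up to shift of the index.

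Suppose that $G\subset F$ has $e(G)=0$ and $0<\operatorname{rk}G<R$. Among the maximizing filtrations, choose one that maximizes the finite, shift-invariant sum
$$\Phi=\sum_i\left(\frac{\operatorname{rk}(G\cap F_i)}{\operatorname{rk}G}-\frac{\operatorname{rk}F_i}{R}\right).$$
By Proposition 5.2(2), $\operatorname{gr}G$ is standard. By (5.3), the sheaves $\widetilde F_i=F_{i-1}+(G\cap F_i)$ form another maximizing good filtration.

We have $G\cap\widetilde F_i=G\cap F_i$, while
$$\sum_i(\operatorname{rk}F_i-\operatorname{rk}\widetilde F_i)=R-\operatorname{rk}G>0 .$$
So the new filtration has larger $\Phi$, a contradiction. Hence $F$ is stable. ∎

## 6. Cohomology

We prove Theorem C. Assume that $\delta\ge2g-2$, $R\le n$ and $\gcd(R,D)=1$.

**The attracting loci.** Let $\pi:\mathcal M\to\mathbb A^1$ be the relative moduli space of stable sheaves of class $(R,D)$ on the curves $Y_s$ [Si1]. It is projective over $\mathbb A^1$ and carries a linearized $\mathbb G_m$-action, with weight one on the base. Every point has a limit as $\lambda\in\mathbb G_m$ tends to $0$.

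Since $R\le n$, the underlying space of $\mathcal M_0$ is the nilpotent cone in $\mathcal H$. The fixed points are the stable graded Higgs bundles
$$E=E_1\oplus\dots\oplus E_m,\qquad \theta(E_i)\subset E_{i-1}\otimes L^{-1}.$$
By stability, the grading is unique up to shift and has no gaps. We normalize it so that all $E_i$ are nonzero. Then $m\le R\le n$.

Let $Z$ be a connected component of the fixed locus. Let $\mathcal M_Z$ be its attracting locus, with the scheme structure that represents equivariant maps from $\mathbb A^1$ [Dri]. An equivariant embedding $\mathcal M\subset\mathbb P^N\times\mathbb A^1$ shows that the $\mathcal M_Z$ are locally closed. It also shows that they can be ordered so that their successive unions are closed.

The Rees construction identifies equivariant flat families on the deformation to the normal cone with filtered sheaves. Thus $\mathcal M_Z$ parametrizes sheaves $F$ on the curves $Y_s$, together with a filtration
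$$0=F_0\subset F_1\subset\dots\subset F_m=F,\qquad IF_i\subset F_{i-1},$$
such that $\operatorname{gr}F\in Z$. These filtrations need not be standard. Their stack $\mathfrak F$ is a $\mathbb G_m$-gerbe over $\mathcal M_Z$.

**Smoothness.** Put $m_i=\operatorname{rk}E_i$ and
$$b=(g-1)\sum m_i^2+\delta\sum_{i<j}m_im_j .$$
Since $m\le n$, every iterated extension on $S_s$ of $m$ bundles on $C$ is a sheaf on $Y_s$. So $\mathfrak F$ is open in the stack of all such iterated extensions. By repeated use of Lemma 2.1,
$$\dim_x\mathfrak F\ge b+1\quad\text{at every point }x. \tag{6.1}$$

The fibre $\mathfrak F_0$ over $s=0$ parametrizes flagged vector bundles with a Higgs field that strictly lowers the flag. Let $\mathfrak p\subset\mathcal End\,E$ be the endomorphisms preserving the flag, and $\mathfrak n$ those strictly lowering it. As for ordinary Higgs bundles [BR], deformations are governed by the complex
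$$\mathfrak p\xrightarrow{[\theta,\,\cdot\,]}\mathfrak n\otimes L^{-1}$$
in degrees $0$ and $1$. Its Euler characteristic is $-b$.

At a point of $Z$, the grading makes this complex a direct summand of $\mathcal End\,E\to\mathcal End\,E\otimes L^{-1}$. By Serre duality, its $\mathbb H^2$ is dual to the space of Higgs morphisms
$$\psi:E\to E\otimes L\otimes\omega_C$$
that strictly raise the grading.

Both Higgs bundles are stable, and $\deg(L\otimes\omega_C)\le0$. So a nonzero $\psi$ would be an isomorphism. But $\psi$ kills $E_m$. Hence $\mathbb H^2=0$, and $\mathfrak F_0$ is smooth of dimension $b$ along $Z$.

The fibre $\mathfrak F_0$ is cut out by the single equation $s=0$. By (6.1), $\mathfrak F$ is therefore smooth along $Z$, with $ds\ne0$ there. Every point of $\mathcal M_Z$ flows into $Z$, so $\mathcal M_Z$ is smooth. Its fixed locus $Z$ is smooth and projective.

By Białynicki-Birula's theorem [BB], locally over $Z$ the scheme $\mathcal M_Z$ is the spectrum of a positively graded polynomial algebra. The function $s$ is homogeneous, and its differential is nowhere zero along $Z$. So it can be taken locally as one of the variables. Therefore
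$$(\lim,\,s):\mathcal M_Z\longrightarrow Z\times\mathbb A^1$$
is a Zariski locally trivial affine space bundle. Restricting to $s=1$ gives the stratification of $M(Y;R,D)$.

**The cohomology ring.** For each $Z$, the complex $R(\pi|_{\mathcal M_Z})_!\mathbb Z$ has constant cohomology sheaves. The long exact sequences of the stratification show that $R\pi_*\mathbb Z=R\pi_!\mathbb Z$ has locally constant cohomology sheaves. Since $\mathbb A^1$ is contractible, both restriction maps
$$H^*(\mathcal M_0,\mathbb Z)\longleftarrow H^*(\mathcal M,\mathbb Z)\longrightarrow H^*(M(Y;R,D),\mathbb Z)$$
are isomorphisms.

The Hitchin map of $\mathcal H$ is proper [Ni], and it is equivariant for a $\mathbb G_m$-action that contracts its base to the origin. So the restriction $H^*(\mathcal H,\mathbb Z)\to H^*(\mathcal M_0,\mathbb Z)$ is also an isomorphism. All three maps are homomorphisms of rings and of mixed Hodge structures.

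Finally, each stratum of $M(Y;R,D)$ is an affine space bundle over a smooth projective variety. Its $H^k_c$ is therefore pure of weight $k$. By the long exact sequences, the same holds for $H^k(M(Y;R,D))$. ∎
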